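\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VD}{\mathbb{D}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\iso}{\cong}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\repdim}{repdim}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\numberwithin{equation}{section}

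\begin{document}
\title{$n$-representation infinite algebras and aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for incidence algebras of manifolds, $n$-representation infiniteness lies between nonpositive curvature and asphericity. Every closed nonpositively curved cubical $n$-manifold has an $n$-representation infinite incidence algebra. Conversely, if a regular cell decomposition of a closed oriented $n$-manifold has this property over every field, then the manifold is aspherical. The first result follows from a local criterion for arbitrary cube complexes, which also produces $n$-regular modules.

The group algebra of the fundamental group is a limit of $n$-preprojective modules. Using this, we show that the $n$-representation tame algebras among our oriented cubical examples are exactly the flat ones, and we obtain a group theoretic obstruction to coherence of the preprojective algebra. For virtually special oriented manifolds we prove, in characteristic zero, the conjectures of Herschend, Iyama and Oppermann on derived and representation dimension.
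\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representation type of a path algebra can be read off from a one-dimensional space, the underlying graph of the quiver. Its three types, finite, tame and wild, are often compared with positive, zero and negative curvature. For algebras of higher global dimension there is no such description in general.

Herschend, Iyama and Oppermann \cite{HIO} introduced the analogue of representation infinite hereditary algebras in dimension $n$. Let $\nu$ be the Serre functor of $\Db(\md\Lambda)$ and $\nu_n=\nu\circ[-n]$. An algebra $\Lambda$ of global dimension at most $n$ is \emph{$n$-representation infinite} if $\nu_n^{-i}(\Lambda)$ is a module for all $i\ge0$. This is an infinite list of conditions. In \cite{HIO} it is verified using tensor products, tilting, projective geometry and skew group algebras. One would like to know whether, as for $n=1$, it can be recognized from the shape of an $n$-dimensional space.

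In this paper we show that it can, and that curvature enters literally. For a finite regular CW complex $X$, let $\Lambda_X$ be the incidence algebra of its poset of cells. The first example is a circle, for which $\Lambda_X$ is a path algebra of type $\widetilde A$. The next one is a closed surface tiled by squares. We will see that $\Lambda_X$ is $2$-representation infinite as soon as at least four squares meet at each vertex. The general statement is the following. Here $L\setminus\sigma$ denotes the complex of faces of $L$ disjoint from $\sigma$.

\begin{theorem}[see Theorems~\ref{criterion} and \ref{cubes regular}, Corollary~\ref{npc}]\label{A}
Let $X$ be a finite cube complex of dimension $n$. Assume that $L\setminus\sigma$ is Cohen-Macaulay of dimension $n-1$ for each vertex link $L$ and each face $\sigma$ of $L$, including the empty one.
\begin{itemize}
\item[(a)] $\Lambda_X$ is $n$-representation infinite.
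\item[(b)] Every half-open $n$-cube of $X$ defines an $n$-regular module.
\end{itemize}
The assumption holds over every field if $X$ is a closed nonpositively curved cubical manifold.
\end{theorem}

Thus every flag triangulation of the $(n-1)$-sphere gives an $n$-representation infinite algebra, and so do suitable hyperbolic manifolds (Example~\ref{examples}). In the opposite direction we prove an analogue of the Cartan-Hadamard theorem. It needs no assumption on the shape of the cells.

\begin{theorem}[see Theorem~\ref{aspherical} and Proposition~\ref{local systems}]\label{B}
Let $M$ be a closed connected oriented $n$-manifold with a regular CW decomposition, and $G=\pi_1(M)$. Assume that $\Lambda_M$ is $n$-representation infinite over the field $K$.
\begin{itemize}
\item[(a)] The universal cover of $M$ is $K$-acyclic. If the assumption holds over every field, then $M$ is aspherical.
\item[(b)] The finite dimensional representations of $G$ form a full subcategory of the category $\RR$ of $n$-regular modules, and the regular representation $KG$ is a direct limit of $n$-preprojective modules.
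\end{itemize}
\end{theorem}

Part (b) transfers questions about the preprojective algebra $\Pi$ to the group $G$. For instance, right graded coherence of $\Pi$, asked about in \cite[Question 4.37]{HIO} in its left-handed form, forces $KG$ to be coherent (Corollary~\ref{coherent}). We can also decide when $\Lambda_M$ is \emph{$n$-representation tame}, that is, when $\Pi$ is a finitely generated module over a Noetherian central subring.

\begin{theorem}[see Theorems~\ref{tame} and \ref{dimension}]\label{C}
Let $M$ be a closed connected oriented nonpositively curved cubical $n$-manifold.
\begin{itemize}
\item[(a)] $\Lambda_M$ is $n$-representation tame if and only if $\Pi$ is left Noetherian, if and only if $M$ is flat.
\item[(b)] Assume that $K$ has characteristic zero and that $M$ is virtually special, for example that $G$ is hyperbolic. Then $\RR$ and $\Db(\md\Lambda_M)$ have dimension $n$, and $\repdim\Lambda_M\ge n+2$.
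\end{itemize}
\end{theorem}

It is conjectured in \cite[Conjectures 6.9, 7.2 and 7.7]{HIO} that every $n$-representation infinite algebra has $\RR\neq0$ and satisfies the conclusions of Theorem~\ref{C}(b). This is proved there for tame algebras over perfect fields. We do not settle these conjectures in general. We prove the first for all algebras in Theorem~\ref{A}, and all three for those in Theorem~\ref{C}(b).

Several earlier ideas are behind our results. Modules over $\Lambda_X$ are constructible sheaves, and we use their Verdier duality \cite{Y,Cu}. Kuo and Li \cite{KL} describe Serre functors on such sheaves by a geodesic-like flow, which is the picture underlying Theorem~\ref{B}. For tori this belongs to the coherent-constructible correspondence \cite{FLTZ}. Conditions on the complexes $L\setminus\sigma$ were used by Brady and Meier \cite{BM} to study connectivity at infinity, and our induction is modelled on Koszul filtrations \cite{CTV}. For other connections between Calabi-Yau algebras and aspherical manifolds, see Davison \cite{Dn}.

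\subsection{Notation}\label{notation}
We fix a field $K$ and write $D=\Hom_K(-,K)$. Cohomology has coefficients in $K$ unless stated otherwise. Numbered references to \cite{HIO} follow the arXiv version of May 2012.

Let $X$ be a finite connected regular CW complex of dimension $n\ge1$. We write $c\le d$ if the cell $c$ lies in the closure of the cell $d$. A module $F$ over $\Lambda=\Lambda_X$ consists of vector spaces $F(c)$ and compatible maps $F(c\le d)\colon F(c)\to F(d)$. For a convex set $Z$ of cells, $K_Z$ is the module with value $K$ on $Z$, value $0$ elsewhere, and identity maps within $Z$. The simple, indecomposable projective and indecomposable injective modules are
\[S_c=K_{\{c\}},\qquad P_c=K_{\{d\mid d\ge c\}},\qquad I_c=K_{\{d\mid d\le c\}}.\]
The functor $\nu^{-1}=\RHom_\Lambda(D\Lambda,-)$ is an autoequivalence of both $\Db(\md\Lambda)$ and $\Db(\Mod\Lambda)$. It satisfies $(\nu^{-1}F)(c)=\RHom_\Lambda(I_c,F)$. For $c\le d$ it sends the projection $I_d\to I_c$ to the inclusion $P_d\to P_c$.

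We fix orientations of the cells. In complexes indexed by cells, the differentials are the evident maps multiplied by incidence numbers. Since a closed ball has no local homology at a boundary point, we have exact sequences
\begin{gather}
\cdots\to\bigoplus_{d>c,\ \dim d=\dim c+1}P_d\to P_c\to S_c\to0,\label{proj res}\\
0\to S_c\to I_c\to\bigoplus_{d<c,\ \dim d=\dim c-1}I_d\to\cdots\label{inj res}
\end{gather}
of lengths at most $n-\dim c$ and $\dim c$. In particular $\Lambda$ has global dimension at most $n$. Let $C_c(F)$ be the complex with $\bigoplus_{d\ge c,\ \dim d=i}F(d)$ in degree $i$. Then \eqref{proj res} gives
\begin{equation}\label{Ext simple}
\Ext^j_\Lambda(S_c,F)=H^{j+\dim c}(C_c(F)).
\end{equation}

If $\Lambda$ is $n$-representation infinite, we put $\PP=\mathsf{add}\{\nu_n^{-i}(\Lambda)\mid i\ge0\}$ and $\Pi=T_\Lambda\Ext^n_\Lambda(D\Lambda,\Lambda)$. By \cite[Proposition 4.15]{HIO},
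\[\RR=\{F\in\md\Lambda\mid\nu_n^i(F)\in\md\Lambda\text{ for all }i\in\Z\}.\]

\section{$n$-representation infinite algebras from cube complexes}

By a \emph{cube complex} we mean a regular CW complex $X$ obtained by gluing unit cubes isometrically along faces, such that the link $L_v$ of each vertex $v$ is a simplicial complex. We identify the cubes $c\ge v$ with the faces of $L_v$. A cube of dimension $k$ corresponds to a face with $k$ vertices, and $v$ corresponds to the empty face. In particular each subcomplex $\Delta$ of $L_v$ defines a factor module $K_\Delta$ of $P_v$.

A simplicial complex $\Delta$ is \emph{Cohen-Macaulay of dimension $n-1$} if $\widetilde H^j(\lk_\Delta\rho)=0$ for all $\rho\in\Delta$ and all $j\ne n-1-|\rho|$.

\begin{definition}
We call a simplicial complex $L$ of dimension $n-1$ \emph{punctured Cohen-Macaulay} if $L\setminus\sigma$ is Cohen-Macaulay of dimension $n-1$ for every $\sigma\in L$, including $\sigma=\emptyset$.
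\end{definition}

This section is devoted to the following local criterion.

\begin{theorem}\label{criterion}
Let $X$ be a finite connected cube complex whose vertex links are punctured Cohen-Macaulay of dimension $n-1$. Then $\Lambda_X$ is $n$-representation infinite.
\end{theorem}

We will find a class of modules which contains $\Lambda$ and is preserved by $\nu_n^{-1}$. For a vertex $v$ of a cube $c$, let
\[J_{v,c}:=K_{\{d\mid v\le d\le c\}}.\]
Its support is the half-open cube $[0,1)^{\dim c}$ with $v$ as origin. The functor $\nu^{-1}$ moves it through the opposite corner. (Computations of this kind are familiar for lattices, see for example \cite[Section 6]{Kl}.)

\begin{lemma}\label{corner}
Let $v$ and $w$ be opposite vertices of a $k$-cube $c$.
\begin{itemize}
\item[(a)] $J_{v,c}$ has an injective resolution with $\bigoplus_{w\le f\le c,\ \dim f=k-j}I_f$ in degree $j$.
\item[(b)] $\nu^{-1}(J_{v,c})\iso K_{L_w\setminus c}[-k]$.
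\end{itemize}
\end{lemma}

\begin{proof}
(a) The complex in question vanishes outside the closure of $c$. At a face $d\le c$ it is the Koszul complex of the Boolean interval $[d\vee w,c]$, where $d\vee w$ is the smallest face of $c$ containing $d$ and $w$. This is exact unless $d\vee w=c$, that is, unless $v\le d$. In that case it is $K$ in degree $0$.

(b) Applying $\nu^{-1}$ replaces each $I_f$ by $P_f$. The result vanishes at cubes not containing $w$. At a cube $d\ge w$ it is the Koszul complex of the Boolean interval $[w,c\wedge d]$, where $c\wedge d$ is the intersection in $L_w$. This is exact unless $d\in L_w\setminus c$, in which case it is $K$ in degree $k$.
\end{proof}

We say that $F\in\md\Lambda$ is \emph{Cohen-Macaulay at $v$} if $F(d)=0$ for all $d\not\ge v$, and $C_c(F)$ has cohomology only in degree $n$ for all $c\ge v$.

\begin{lemma}\label{CM examples}
Let $v$ be a vertex.
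\begin{itemize}
\item[(a)] If $\Delta\subset L_v$ is Cohen-Macaulay of dimension $n-1$, then $K_\Delta$ is Cohen-Macaulay at $v$.
\item[(b)] If $L_v$ is Cohen-Macaulay of dimension $n-1$, then $P_d$ is Cohen-Macaulay at $v$ for all $d\ge v$.
\end{itemize}
\end{lemma}

\begin{proof}
If it is non-zero, $C_c(K_\Delta)$ is the augmented cochain complex of $\lk_\Delta c$, with $j$-cochains in degree $j+1+\dim c$. Likewise $C_c(P_d)$ is zero unless $c\cup d$ is a face of $L_v$, and then it equals $C_{c\cup d}(K_{L_v})$.
\end{proof}

\begin{lemma}\label{step}
If $F$ is Cohen-Macaulay at $v$, then $\nu_n^{-1}(F)$ is a module, and it has a filtration with factors of the form $K_{L_w\setminus c}$.
\end{lemma}

\begin{proof}
The modules supported on $\{d\mid d\ge v\}$ are the modules over the incidence algebra of this poset. Its indecomposable injectives are the $J_{v,c}$, and $J_{v,c}$ has socle $S_c$. Its projectives are projective over $\Lambda$, so its extension groups agree with those over $\Lambda$.

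Let $J^0\to J^1\to\cdots$ be the minimal injective resolution of $F$ in this subcategory. It is finite, and the multiplicity of $J_{v,c}$ in $J^j$ is $\dim_K\Ext^j_\Lambda(S_c,F)$. By \eqref{Ext simple}, only cubes of dimension $n-j$ occur in $J^j$. Hence, by Lemma~\ref{corner}(b),
\[\nu_n^{-1}(J^j[-j])=\nu^{-1}(J^j)[n-j]\]
is a direct sum of modules $K_{L_w\setminus c}$. In $\Db(\md\Lambda)$ the object $F$ is an iterated extension of the $J^j[-j]$. Thus $\nu_n^{-1}(F)$ is an iterated extension of modules of the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\mathscr F$ be the class of modules having a finite filtration in which each factor is Cohen-Macaulay at some vertex. By Lemma~\ref{CM examples} and our assumption, $\mathscr F$ contains $\Lambda$ and all $K_{L_w\setminus c}$. By Lemma~\ref{step},
\begin{equation}\label{stable}
\nu_n^{-1}(\mathscr F)\subset\mathscr F.
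\end{equation}
Therefore $\nu_n^{-i}(\Lambda)$ is a module for all $i\ge0$.
\end{proof}

\subsection{First examples}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face. By Gromov's criterion \cite[Theorem II.5.20]{BH}, a finite cube complex is nonpositively curved if and only if its vertex links are flag. If it is a closed $n$-manifold, then each vertex link $L$ is a \emph{homology sphere}, in the sense that $\lk_L\rho$ has the homology of $S^{n-1-|\rho|}$ for every $\rho\in L$. For such complexes our condition is exactly Gromov's.

\begin{lemma}\label{flag}
A homology sphere $L$ is punctured Cohen-Macaulay if and only if it is flag.
\end{lemma}

\begin{proof}
Let $\sigma\in L$ and $\rho\in L\setminus\sigma$, and let $\sigma'$ be the set of vertices of $\sigma$ lying in $\lk_L\rho$. Then $\lk_{L\setminus\sigma}\rho$ is obtained from the homology sphere $\lk_L\rho$ by deleting the vertices in $\sigma'$. It is a deformation retract of the complement of the full subcomplex on $\sigma'$.

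If $L$ is flag, then $\sigma'$ is a face of $\lk_L\rho$. So either $\sigma'$ is empty and $\lk_{L\setminus\sigma}\rho=\lk_L\rho$, or $\lk_{L\setminus\sigma}\rho$ is acyclic by Alexander duality. In both cases the required vanishing holds.

If $L$ is not flag, it has a minimal non-face with at least three vertices. Write it as $\sigma\sqcup\rho$ with $|\sigma|=2$. Then $\sigma'=\sigma$ consists of two non-adjacent vertices of $\lk_L\rho$. Alexander duality gives $\widetilde H^{n-2-|\rho|}(\lk_{L\setminus\sigma}\rho)\ne0$.
\end{proof}

\begin{corollary}\label{npc}
If $M$ is a closed connected nonpositively curved cubical $n$-manifold, then $\Lambda_M$ is $n$-representation infinite over every field.
\end{corollary}

\begin{example}\label{examples}
\begin{itemize}
\item[(a)] For $n=1$, Theorem~\ref{criterion} applies to the graphs without loops in which every vertex has valence at least two.
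\item[(b)] Let $L$ be a flag triangulation of $S^{n-1}$ on $m$ vertices. Let $X_L\subset[0,1]^m$ be the union of the faces whose free coordinates form a face of $L$. All vertex links of $X_L$ equal $L$, so $\Lambda_{X_L}$ is $n$-representation infinite. The pentagon, the icosahedron and the $600$-cell give closed hyperbolic manifolds of dimensions $2$, $3$ and $4$; see \cite{D}.
\item[(c)] Let $X$ be the $n$-skeleton of $[0,1]^m$, where $m\ge2n$. Each $L_v\setminus\sigma$ is the $(n-1)$-skeleton of a simplex with at least $n$ vertices, so it is Cohen-Macaulay of dimension $n-1$. Thus $\Lambda_X$ is $n$-representation infinite. For $n\ge2$ the space $X$ is not aspherical, so Theorem~\ref{B} does not extend to arbitrary complexes.
\end{itemize}
\end{example}

\section{$n$-regular modules}

We give two constructions of $n$-regular modules. The first is local and works for all algebras of the previous section.

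\begin{theorem}\label{cubes regular}
In the situation of Theorem~\ref{criterion}, the module $J_{v,c}$ is $n$-regular for each $n$-cube $c$ and each vertex $v$ of $c$. In particular $\RR\ne0$.
\end{theorem}

Negative powers of $\nu_n$ are controlled by \eqref{stable}. For the positive ones we use Verdier duality \cite[Section 7]{Cu}, see also \cite{Y}. This is a triangle anti-equivalence $\VD$ of $\Db(\md\Lambda)$. It sends a module $F$ to the complex with $\bigoplus_{\dim d=i}I_d\otimes DF(d)$ in degree $-i$. By uniqueness of the Serre functor,
\begin{equation}\label{dual nu}
\nu_n\circ\VD\iso\VD\circ\nu_n^{-1}.
\end{equation}

\begin{lemma}\label{dual module}
If $F$ and $\nu_n^{-1}(F)$ are in $\md\Lambda$, then so is $\VD(F[n])$.
\end{lemma}

\begin{proof}
We have $\Ext^j_\Lambda(I_d,F)=0$ for all $d$ and all $j\ne n$. Hence $\Ext^j_\Lambda(S_c,F)=0$ for $j<n-\dim c$ by \eqref{inj res}. By \eqref{Ext simple}, the complex $C_c(F)$ has cohomology only in degree $n$. The claim follows since $(\VD F)(c)=D(C_c(F))$.
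\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubes regular}]
Among modules supported on $\{d\mid d\ge v\}$, the module $J_{v,c}$ is injective with socle $S_c$. As $\dim c=n$, it is Cohen-Macaulay at $v$ by \eqref{Ext simple}. So $\nu_n^{-i}(J_{v,c})$ is a module for all $i\ge0$ by \eqref{stable}. The same holds for $J_{w,c}$, where $w$ is opposite to $v$.

By the formula for $\VD$ and Lemma~\ref{corner}(a), we have $J_{v,c}\iso\VD(J_{w,c}[n])$. Thus \eqref{dual nu} gives
\[\nu_n^i(J_{v,c})\iso\VD(\nu_n^{-i}(J_{w,c})[n]),\]
which is a module for $i\ge0$ by Lemma~\ref{dual module}.
\end{proof}

The second construction is global. \emph{From now on $M$ is a closed connected oriented topological $n$-manifold with a regular CW decomposition.} We write $\Lambda=\Lambda_M$ and $G=\pi_1(M)$, and denote the universal cover by $\widetilde M$. The union $U_c$ of the open cells $d\ge c$ is a contractible open subset of $M$.

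A \emph{local system} is a module $V\in\Mod\Lambda$ for which all maps $V(c\le d)$ are bijective. Evaluation at a cell identifies local systems with $KG$-modules. The bar resolution of the poset gives
\begin{equation}\label{Ext local}
\Ext^j_\Lambda(V,V')\iso H^j(M,\Hom_K(V,V')).
\end{equation}
We write $K$ for the constant local system of rank one.

\begin{proposition}\label{local systems}
Every local system $V$ satisfies $\nu_n^{-1}(V)\iso V$. In particular, if $\Lambda$ is $n$-representation infinite, the finite dimensional $KG$-modules form a full subcategory of $\RR$.
\end{proposition}

\begin{proof}
Consider the complex of injective modules with $\bigoplus_{\dim c=n-j}I_c\otimes V(c)$ in degree $j$, whose differential uses the inverses of the maps $V(c\le d)$. At a cell $e$ it computes the Borel-Moore homology $H^{\rm BM}_{n-j}(U_e)\otimes V(e)$. By Poincar\'e duality and the choice of orientation, it is an injective resolution of $V$.

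Applying $\nu^{-1}$ replaces $I_c$ by $P_c$. At $e$ the new complex computes $H_{n-j}(\overline e)\otimes V(e)$. So its only cohomology is $V$, in degree $n$.
\end{proof}

\section{$n$-preprojective modules and the fundamental group}

The main result of this section is the following.

\begin{theorem}\label{aspherical}
Assume that $\Lambda_M$ is $n$-representation infinite.
\begin{itemize}
\item[(a)] For each cell $c$ there is a direct system $P_c\to\nu_n^{-1}(P_c)\to\nu_n^{-2}(P_c)\to\cdots$ whose limit is the local system $KG$.
\item[(b)] $H^j(\widetilde M,K)=0$ for all $j>0$.
\item[(c)] If $\Lambda_M$ is $n$-representation infinite over every field, then $\widetilde M$ is contractible.
\end{itemize}
\end{theorem}

We begin by constructing the transition maps. For this $\Lambda$ need not be $n$-representation infinite. Consider the functor
\[\theta:=H^0(\nu_n^{-1}-)\iso\Ext^n_\Lambda(D\Lambda,\Lambda)\otimes_\Lambda-\]
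on $\Mod\Lambda$, so that $(\theta F)(c)=\Ext^n_\Lambda(I_c,F)$.

\begin{lemma}\label{excision}
Let $V$ be a local system and $c\le d$. The natural map $P_d\otimes V(d)\to V$ induces an isomorphism
\[\RHom_\Lambda(I_c,P_d)\otimes V(d)\to\RHom_\Lambda(I_c,V).\]
\end{lemma}

\begin{proof}
The composition factors of $I_c$ are the $S_e$ with $e\le c$, so we may replace $I_c$ by such an $S_e$. By \eqref{Ext simple}, the map on cohomology becomes, up to a shift, the map
\[H^*_{\rm cpt}(U_d)\otimes V(d)\to H^*_{\rm cpt}(U_e)\otimes V(d)\]
on cohomology with compact supports. It is bijective by Poincar\'e duality, since $U_d\subset U_e$ are contractible open subsets of $M$.
\end{proof}

\begin{lemma}\label{gamma}
There are a natural transformation $\gamma\colon{\rm id}\to\theta$ and, for $c\le d$, natural maps $h_{c,d}\colon F(d)\to(\theta F)(c)$ with the following properties.
\begin{itemize}
\item[(a)] $h_{c,d}\circ F(c\le d)=\gamma_F(c)$ and $(\theta F)(c\le d)\circ h_{c,d}=\gamma_F(d)$.
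\item[(b)] $\gamma_V$ is an isomorphism for every local system $V$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{local systems} we can fix an isomorphism $K\iso\theta K$. It gives generators $t_c\in\Ext^n_\Lambda(I_c,K)$ which are compatible with the projections $I_d\to I_c$. By Lemma~\ref{excision}, for $c\le d$ there is a unique element
\[g_{c,d}\in\Ext^n_\Lambda(I_c,P_d)\]
sent to $t_c$ by the inclusion $P_d\to K$. By uniqueness, its push-out along $P_d\to P_c$ is $g_{c,c}$, and its pull-back along $I_d\to I_c$ is $g_{d,d}$.

For $x\in F(d)=\Hom_\Lambda(P_d,F)$ put $h_{c,d}(x)=x\circ g_{c,d}$, and put $\gamma_F(c)=h_{c,c}$. The two statements just made give (a), and (a) implies that $\gamma_F$ is a morphism of modules. Since $g_{c,c}$ is a basis of $\Ext^n_\Lambda(I_c,P_c)$, part (b) is the case $c=d$ of Lemma~\ref{excision}.
\end{proof}

Define a functor on $\Mod\Lambda$ by
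\[\ell(F):=\varinjlim\,(F\xrightarrow{\gamma_F}\theta F\xrightarrow{\gamma_{\theta F}}\theta^2F\to\cdots).\]
By Lemma~\ref{gamma}(a), each transition map kills the kernel of the structure map for $c\le d$, and at $d$ it lands in the image of the next structure map. Hence \emph{$\ell(F)$ is a local system}. Moreover $\ell$ commutes with direct limits, and $\ell(V)\iso V$ for local systems $V$.

\begin{proof}[Proof of Theorem~\ref{aspherical}]
Put $F_i=\theta^iP_c$ and $E=\ell(P_c)$. By assumption $F_i\iso\nu_n^{-i}(P_c)$. Let $V$ be a local system. Proposition~\ref{local systems} gives
\begin{equation}\label{acyclic}
\Ext^j_\Lambda(F_i,V)\iso\Ext^j_\Lambda(P_c,V)=0\quad\text{for }j>0.
\end{equation}
Now consider the maps
\[\Hom_\Lambda(F_i,V)\xrightarrow{\ \theta\ }\Hom_\Lambda(F_{i+1},\theta V)\xrightarrow{-\circ\gamma_{F_i}}\Hom_\Lambda(F_i,\theta V).\]
The first is bijective, since $\theta$ agrees with the equivalence $\nu_n^{-1}$ on $F_i$ and on $V$. By naturality the composite is $\gamma_V\circ-$, which is bijective. So the second map is bijective too. As $\theta V\iso V$, all maps in the inverse system $(\Hom_\Lambda(F_i,V))_i$ are bijective. Together with \eqref{acyclic}, the Milnor sequence yields
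\begin{equation}\label{free}
\Hom_\Lambda(E,V)\iso V(c)\quad\text{and}\quad\Ext^j_\Lambda(E,V)=0\ \text{ for }j>0.
\end{equation}

The first isomorphism is restriction along $P_c\to E$, so it is natural in $V$. Thus the local system $E$ represents the forgetful functor on $KG$-modules, and $E\iso KG$. This proves (a). By \eqref{Ext local} and \eqref{free},
\[H^j(\widetilde M,K)\iso H^j(M,\Hom_K(KG,K))\iso\Ext^j_\Lambda(E,K)=0\]
for $j>0$, which is (b). If this holds for all prime fields, then $\widetilde M$ is $\Z$-acyclic. Being a simply connected CW complex, it is then contractible.
\end{proof}

For surfaces the two directions meet.

\begin{corollary}
A closed connected oriented surface has a regular CW decomposition with $2$-representation infinite incidence algebra if and only if it is not the sphere.
\end{corollary}

\begin{proof}
The sphere is excluded by Theorem~\ref{aspherical}(b). A surface of genus $g\ge1$ is a double cover of a finely squared torus, branched at $2g-2$ vertices. All its vertex links are cycles of length $4$ or $8$, so Corollary~\ref{npc} applies.
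\end{proof}

\subsection{Preprojective algebras}

Next we compare the ring $\Pi$ with $KG$. Let $e_c\in\Lambda$ be the idempotent of a cell $c$.

\begin{corollary}\label{coherent}
Assume that $\Lambda_M$ is $n$-representation infinite.
\begin{itemize}
\item[(a)] $KG$ is a factor algebra of $e_c\Pi e_c$.
\item[(b)] If $\Pi$ is right graded coherent, then $KG$ is coherent.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The map $\gamma_V^{-1}\colon\Pi_1\otimes_\Lambda V\to V$ makes each local system into a $\Pi$-module, naturally in $V$. So $e_c\Pi e_c$ maps to the endomorphism ring of the functor $V\mapsto V(c)$ on local systems, which is $KG$. For $d\le e$, the map $V(d\le e)$ is the action of an element of $\Lambda$. Its inverse is the action of $g_{d,e}\in\Pi_1$, by Lemma~\ref{gamma}(a). Every element of $G$ acts as a product of such maps, so our homomorphism is surjective.

(b) By \cite[Proposition 4.38]{HIO}, every $F\in\md\Lambda$ has a left $\PP$-approximation. By Theorem~\ref{aspherical}(a), each morphism $F\to KG$ factors through it. Hence so does each morphism from $F$ to a product $(KG)^I$. By \cite{L}, this means that $(KG)^I$ is a direct limit of modules in $\PP$. Now apply $\ell$. Since $\ell(\theta^iP_d)\iso KG$, we find that $(KG)^I$ is a flat $KG$-module for every set $I$. Thus $KG$ is coherent by Chase's theorem \cite{Ch}.
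\end{proof}

For example, let $M$ be a product of two nonpositively curved square-tiled surfaces of genus at least two. Then $G$ contains a product of two free groups of rank two, whose group algebra is well known to be incoherent. Hence $KG$ is incoherent, and $\Pi$ is not right graded coherent.

\subsection{$n$-representation tame algebras}

\begin{theorem}\label{tame}
If $M$ is a nonpositively curved cube complex, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Lambda_M$ is $n$-representation tame.
\item[(b)] $\Pi$ is left Noetherian.
\item[(c)] $G$ is virtually abelian.
\item[(d)] $M$ is flat, that is, $\widetilde M$ is $\R^n$ with its standard cubical structure.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c) By Corollary~\ref{coherent}(a), $KG$ is left Noetherian. So every subgroup of $G$ is finitely generated, and $G$ contains no free group of rank two. A torsion-free group acting properly on a finite dimensional CAT(0) cube complex either contains such a free group or is virtually abelian \cite{SW}.

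(c)$\Rightarrow$(d) As $M$ is a closed aspherical $n$-manifold, $G$ contains $\Z^n$. By the flat torus theorem \cite[Theorem II.7.1]{BH}, $\widetilde M$ contains an isometric copy of $\R^n$. It is closed, and it is open by invariance of domain, so it equals $\widetilde M$. A face-to-face tiling of $\R^n$ by unit cubes is standard.

(d)$\Rightarrow$(a) For some $k\ge2$ the translations $k\Z^n$ form a normal subgroup of $G$, with finite factor group $H$. The incidence algebra $\Lambda'$ of $\R^n/k\Z^n$ is the $n$-th tensor power of a path algebra of type $\widetilde A_{2k-1}$. Its preprojective algebra $\Pi'$ is therefore the Segre product of $n$ classical preprojective algebras of that type (cf.\ \cite[Lemma 2.11]{HIO}). Each of these is module-finite over a finitely generated graded central subalgebra, and hence so is $\Pi'$.

Since $H$ acts freely on the cells, $\Lambda$ is Morita equivalent to the skew group algebra $\Lambda'*H$. From $D(\Lambda'*H)\iso(\Lambda'*H)\otimes_{\Lambda'}D\Lambda'$ we see that the preprojective algebra of $\Lambda'*H$ is $\Pi'*H$. By Noether's finiteness theorem, the $H$-invariants of the center of $\Pi'$ form a Noetherian ring over which $\Pi'*H$ is module-finite.
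\end{proof}

\section{Derived and representation dimension}

In this section $M$ is a nonpositively curved cube complex. Following \cite{Ro,O}, the \emph{dimension} of a subcategory of $\Db(\md\Lambda)$ is the least $d$ such that it lies in $\langle T\rangle_{d+1}$ for some object $T$. Here $\langle T\rangle_{d+1}$ consists of the objects built from $T$ by shifts, finite sums, summands and at most $d$ cones.

The complex $M$ is \emph{virtually special} if it has a finite cover which is special in the sense of Haglund and Wise \cite{HW}. By Agol's theorem \cite{A}, this holds whenever $G$ is hyperbolic.

\begin{theorem}\label{dimension}
Assume that $M$ is virtually special and that $K$ has characteristic zero. Then $\RR$, $\md\Lambda$ and $\Db(\md\Lambda)$ all have dimension $n$, and $\repdim\Lambda\ge n+2$.
\end{theorem}

The proof has an algebraic and a geometric step. The algebraic one is an instance of Oppermann's method of families \cite{O}.

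\begin{lemma}\label{family}
Assume that a connected finite cover $M'$ of $M$ has a map $f\colon M'\to\R^n/\Z^n$ whose degree is non-zero in $K$. Then $\RR$ has dimension at least $n$.
\end{lemma}

\begin{proof}
Let $G'=\pi_1(M')$ and $R=K[\Z^n]$. Restriction along $f_*\colon G'\to\Z^n$, followed by induction to $G$, defines an exact functor $\Phi$ from $R$-modules to local systems. It has the form $B\otimes_R-$, where each $B(c)$ is a free $R$-module of finite rank.

We claim that $\Phi$ is injective on $\Ext^n_R(V,V)=H^n(\R^n/\Z^n,\End_KV)$. Restriction to $G'$ is injective by Poincar\'e duality and the formula
\[f_*(f^*\alpha\cap[M'])=(\deg f)\,\alpha\cap[\R^n/\Z^n].\]
Induction is injective, because the identity functor is a direct summand of induction followed by restriction. Finally, extension groups over $KG$ and over $\Lambda$ agree by \eqref{free}.

Let $T\in\Db(\md\Lambda)$. Then $C=\RHom_\Lambda(T,B)$ is a perfect complex of $R$-modules, and
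\[\RHom_\Lambda(T,\Phi(-))\iso C\otimes^{\mathbf L}_R-.\]
Choose $0\ne r\in R$ such that $C[r^{-1}]$ has free cohomology, so that it is a sum of shifts of $R[r^{-1}]$. Let $k$ be the residue field at a maximal ideal not containing $r$. The local ring there is regular of dimension $n$, so there are $\xi_1,\ldots,\xi_n\in\Ext^1_R(k,k)$ with non-zero product.

By the choice of $r$, each $\Phi(\xi_i)$ is annihilated by $\Hom(T[j],-)$ for all $j$. By the claim, their product is non-zero. The ghost lemma \cite{Ro} gives $\Phi(k)\notin\langle T\rangle_n$. On the other hand, $\Phi(k)\in\RR$ by Proposition~\ref{local systems}.
\end{proof}

For the geometric step, call a subgroup of $G$ \emph{convex} if it acts cocompactly on a convex subcomplex of $\widetilde M$. This class contains the stabilizers of hyperplanes, and is closed under finite intersections and subgroups of finite index. We use virtual specialness only through the following theorem \cite[Theorem A.1]{Re}: if $A$ and $B$ are convex, then $AB$ is closed in the profinite topology of $G$. The next lemma is a known consequence of this property, cf.\ \cite{Mi}.

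\begin{lemma}\label{cosets}
Let $M$ be virtually special, and let $Y_1,\ldots,Y_n$ be right cosets of convex subgroups with empty intersection. Then $\bigcap_iNY_i=\emptyset$ for some normal subgroup $N$ of finite index in $G$.
\end{lemma}

\begin{proof}
Bars denote closures in the profinite completion of $G$. By compactness and induction it suffices to show $\overline Y\cap\overline{Y'}=\overline{Y\cap Y'}$ for two such cosets $Y=Ax$ and $Y'=Bx'$.

If the left side is non-empty, then $x{x'}^{-1}\in\overline{AB}\cap G=AB$, so $Y$ meets $Y'$. After a translation we may then assume $Y=A$ and $Y'=B$. Let $z\in\overline A\cap\overline B$, and let $N$ be normal of finite index. Choose $a\in A$ with $z\in a\,\overline{A\cap N}$. Then $a$ lies in the closure of $B(A\cap N)$, hence in $B(A\cap N)$. So $a(A\cap N)$ contains some $y\in A\cap B$, and $z\in y\overline N$. As $N$ was arbitrary, $z\in\overline{A\cap B}$.
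\end{proof}

\begin{lemma}\label{degree}
If $M$ is virtually special, then some connected finite cover of $M$ has a map of non-zero degree to $\R^n/\Z^n$.
\end{lemma}

\begin{proof}
A \emph{frame} is an ordered $n$-tuple of co-oriented hyperplanes of $\widetilde M$, dual to the $n$ directions of some $n$-cube. The intersection of these hyperplanes is convex and discrete, so the frame determines the cube. Comparison with the orientation gives each frame a sign. The group $G$ preserves signs and has finitely many orbits on frames.

Fix a frame $(H_1,\ldots,H_n)$, and let $A_i$ be the stabilizer of $H_i$. Consider the other $G$-orbits of frames contained in $GH_1\times\cdots\times GH_n$, and choose a representative $(a_1H_1,\ldots,a_nH_n)$ of each. For every representative, $\bigcap_iA_ia_i^{-1}=\emptyset$. By Lemma~\ref{cosets} there is a single normal subgroup $N$ of finite index with $\bigcap_iNA_ia_i^{-1}=\emptyset$ for all of them. This says that all frames in $NH_1\times\cdots\times NH_n$ are $G$-translates of $(H_1,\ldots,H_n)$. In particular they have the same sign.

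Let $f_i\colon\widetilde M\to\R$ be the function which vanishes at a base vertex, is affine on cubes, and changes along each edge by the signed number of members of $NH_i$ dual to that edge. An element of $N$ changes $f_i$ by an integer constant. So the $f_i$ define a map
\[f\colon\widetilde M/N\to\R^n/\Z^n.\]
Its degree is the sum of its Jacobian determinants over the oriented $n$-cubes of $\widetilde M/N$. By multilinearity, this is the sum of the signs of the $N$-orbits of frames in $NH_1\times\cdots\times NH_n$. The sum is non-empty and all its terms are equal, so it is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
By Lemmas~\ref{family} and \ref{degree}, $\RR$ has dimension at least $n$. The remaining assertions follow from the inequalities collected in \cite[Remark 7.8]{HIO}:
\[\dim\RR\le\dim\md\Lambda\le\dim\Db(\md\Lambda)\le n,\qquad\repdim\Lambda\ge\dim\md\Lambda+2.\qedhere\]
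\end{proof}

Our argument needs many finite covers. The following case of the conjectures in \cite{HIO} therefore seems to require a new idea.

\begin{question}
Is $\repdim\Lambda_M\ge n+2$ for a closed nonpositively curved cubical $n$-manifold $M$ whose fundamental group is not residually finite?
\end{question}

\end{document}
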